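# Onset of AC Conduction in Disordered Hopping Conductors with Interacting Electrons

Claude

*Autonomous unpublished manuscript*

## Abstract:

The ac conductivity of boron doped amorphous carbon near its threshold frequency has been explained by the $\omega^2$ law of the extended pair approximation, corrected for interactions. We prove that this is not the low frequency law of a hopping conductor with smoothly distributed random barriers in dimension $d\le3$. The model allows arbitrary site positions and energies, many-electron hops, and interactions of any strength and finite range. If the dc conductivity is positive and the compressibility is finite, the current autocorrelation decays no faster than $t^{-1-d/2}$, and $\sigma'(\omega)-\sigma_{dc}\ge c\,\omega^{d/2}$. The exponent is optimal in two and three dimensions. When the density obeys the ordinary diffusion law, the amplitude has an explicit lower bound fixed by the diffusion constant and the barrier distribution. In a film the dielectric constant diverges at least logarithmically. No pair, mean field or weak disorder approximation is used.

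# 1. INTRODUCTION

The conductivity of a disordered solid is flat at low frequency and rises above a threshold. The shape of this rise is commonly used to identify the conduction mechanism [1]. Vishwakarma [2] measured it in boron doped amorphous carbon on the insulating side of the metal-insulator (MI) transition. He explained a quadratic regime by the extended pair approximation (EPA) [3] with an interaction correction. He also found an inductive term in the impedance and tentatively ascribed it to electron-electron interaction.

Theories of the onset fall into two groups. The first treats independent carriers. Here the mode coupling theory of Ernst, Machta, Dorfman and van Beijeren [4] predicts a current tail $t^{-1-d/2}$ and a term $\omega^{d/2}$ in the conductivity. Expansions in one dimension [5] and fluctuating diffusion equations [6] agree with this. For a random conductance network, Gloria, Neukamm and Otto [7] proved the corresponding upper bound, and the underlying fluctuations are now well understood [8]. These results rest on a closed linear equation for the density, which interactions destroy. The second group treats many carriers by linearized rate equations or simulation [9,10]. Rigorous quantitative results for interacting lattice gases, such as [11], concern systems without disorder. To our knowledge, no lower bound on the tail has been proved when disorder and interactions are both present.

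In this paper we prove such a bound, with the exponent of [4]. The idea is that a sample always contains accidental long waves in its barrier heights. A uniform field piles up charge against these waves, and the charge relaxes slowly. Estimating the effect of such accidental fluctuations follows the bounds of Harris and of Chayes et al. [12], which have also been put in information theoretic form [13]. To control the relaxation we adapt the detectability lemma and its converse [14], and the Chebyshev polynomial method [15]. Real and imaginary parts are discussed in turn. The work is theoretical and contains no new data.

# 2. MODEL DETAILS

Electrons occupy localized states at positions $y\in[0,L)^d$, with at most $q$ states per unit cell. For a film, $d=2$ and the positions are projected on the plane. The occupations are $\eta_y\in\{0,1\}$, and $\langle f,g\rangle$ is the Gibbs average of $\bar f g$. A *move* rearranges nearby electrons and conserves $N=\sum_y\eta_y$. Each move and its reverse obey detailed balance. The positions, energies, interactions and bare rates form the *background*, which may be fixed or random.

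Given the background, let $\theta_\alpha\ge0$ be independent barrier variables, each attached to an integer point $x$ of the box. The rates of every move and its reverse are multiplied by $e^{-\theta}$. Here $\theta$ is a weighted mean of the $\theta_\alpha$, with nonnegative weights fixed by the background. In the simplest case each hop has its own $\theta_\alpha$, which is a tunneling exponent or a barrier height divided by $k_BT$. The Gibbs state does not depend on these variables.

Let $-H$ be the Markov generator, and put

$$\partial_x=-\sum_{\alpha\text{ at }x}\frac{\partial}{\partial\theta_\alpha},\qquad H_x=\partial_xH,\qquad \mathcal E(f)=\langle f,Hf\rangle .$$

Since the weights sum to one, $H=\sum_xH_x$. Each $-H_x$ is itself a generator obeying detailed balance, so $H_x$ is self-adjoint and nonnegative.

We write $[\,\cdot\,]$ for the average over all disorder divided by $L^d$. For a unit vector $e$ and a wave vector $k$, define

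$$X_e=\sum_y(e\cdot y)\eta_y,\qquad f_k=\sum_ye^{ik\cdot y}(\eta_y-\langle\eta_y\rangle),\qquad F(k,t)=[\langle f_k,e^{-tH}f_k\rangle].$$

The relaxation spectrum $\nu_L$ is defined by $\int\varphi\,d\nu_L=[\langle X_e,H\varphi(H)X_e\rangle]$. We make four assumptions.

**(a) Locality.** The moves in $H_x$ change, and their rates depend on, only the occupations in the cube $B_x=\{|y-x|_\infty\le R\}$, where $R$ is an integer. Their total rate is at most $1/2$, which fixes the unit of time. Thus $0\le H_x\le1$.

**(b) Smooth barriers.** The $\theta_\alpha$ have densities $p_\alpha$ that are absolutely continuous on the real line. The Fisher information per cell satisfies $\sum_{\alpha\text{ at }x}\int (p_\alpha')^2/p_\alpha\le I<\infty$.

**(c) Finite compressibility.** $F(k,0)\le\chi$ for all $L$ and all $k$ in a fixed neighbourhood of zero. This holds whenever the covariances of the occupations are uniformly summable.

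**(d) Isotropic conduction.** As $L\to\infty$, possibly along a subsequence, $\nu_L$ converges vaguely on $[0,\infty)$ to a measure $\nu$ independent of $e$. Moreover $\sigma_{dc}:=\nu(\{0\})>0$.

Convergence in (d) is automatically uniform in $e$, because $\nu_L$ is a quadratic form in $e$. Positivity of $\sigma_{dc}$ expresses the observed dc plateau. For interacting lattice gases without disorder it was proved in [16].

In units where the squared electron charge divided by $k_BT$ is one, linear response gives

$$\sigma'(\omega)+i\sigma''(\omega)=\int\frac{i\omega}{i\omega+\lambda}\,d\nu(\lambda),\qquad J(t)=\int\lambda e^{-\lambda t}\,d\nu(\lambda).\tag{1}$$

Here $J(t)$ is the autocorrelation, per unit volume, of the drift current $-HX_e$.

Below, $c$ and $C$ denote positive constants depending only on $d,R,q$. A move conserves $N$, so it changes $X_e$ by at most $C$ and $f_k$ by at most $C|k|$. Hence

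$$\mathcal E(X_e)\le CL^d,\qquad \mathcal E(f_k)\le Ck^2L^d .\tag{2}$$

A *shell* is a set of wave vectors $a\le k^2t\le b$, with fixed $a,b>0$. The symbol $o(1)$ denotes a quantity that tends to zero, uniformly on each shell, when first $L\to\infty$ and then $t\to\infty$.

# 3. RESULTS AND DISCUSSION

## A. Real Part

### *1. The onset law*

**Theorem 1.** Under (a)–(d), in every dimension,

$$\liminf_{t\to\infty}t^{1+d/2}J(t)\ge\frac{c\,\sigma_{dc}^{\,d+4}}{\chi I},\qquad \liminf_{\omega\to0}\frac{\sigma'(\omega)-\sigma_{dc}}{\omega^{d/2}}\ge\frac{c\,\sigma_{dc}^{\,d+4}}{\chi I}.\tag{3}$$

In particular, $(\sigma'-\sigma_{dc})/\omega^2\to\infty$ for $d\le3$.

The constant in (3) is crude. A much better one follows if density waves decay in the usual way, which is also assumed in mode coupling theory.

**Theorem 2.** Suppose in addition that, for each $\tau\ge0$,

$$F(k,\tau t)=\chi e^{-Dk^2\tau t}+o(1),\qquad D=\sigma_{dc}/\chi .\tag{4}$$

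Then

$$\liminf_{t\to\infty}t^{1+d/2}J(t)\ge\frac{\sigma_{dc}}{2I(4\pi D)^{d/2}},\tag{5}$$

and for $d\le3$,

$$\liminf_{\omega\to0}\Big(\frac D\omega\Big)^{d/2}\,\frac{\sigma'(\omega)-\sigma_{dc}}{\sigma_{dc}}\ge\frac{\kappa_d}{I},\qquad \kappa_d=\frac1d\int\frac{d^dp}{(2\pi)^d}\frac1{1+p^4}.\tag{6}$$

The values of $\kappa_d$ are listed in Table I. The interactions enter (6) only through $\sigma_{dc}$ and $D$.

Both proofs use the relaxed part of a density wave,

$$M(k,t)=F(k,0)-F(k,t)=[\langle f_k,(1-e^{-tH})f_k\rangle].$$

### *2. Response to a wave in the barriers*

Put $\partial_k=\sum_xe^{ik\cdot x}\partial_x$. The first lemma expresses the charge collected by a barrier wave through $M$.

**Lemma 1.** With $X=X_{k/|k|}$,

$$[\langle f_k,\partial_ke^{-tH}X\rangle]=\frac{i}{|k|}\{M(k,t)+o(1)\}.\tag{7}$$

*Proof.* Duhamel's formula shows that $i|k|$ times the left side equals

$$-\int_0^t\sum_x\big[\langle e^{-(t-r)H}f_k,\;H_x\,i|k|e^{ik\cdot x}e^{-rH}X\rangle\big]\,dr.\tag{8}$$

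Fix $u>0$. We will replace the function to the right of $H_x$ by $e^{-uH}f_k$.

Up to a constant and a multiple of $N$, the function $f_k-i|k|e^{ik\cdot x}X$ equals

$$R_x=e^{ik\cdot x}\sum_y\{e^{ik\cdot(y-x)}-1-ik\cdot(y-x)\}\,\eta_y .$$

Constants and $N$ are annihilated by every $H_x$. Let $\delta_yG$ be the largest change of a function $G$ when $\eta_y$ is flipped. Then $\delta_yR_x\le k^2|y-x|^2/2$.

The standard propagation estimate ([17], Theorem I.3.9) states that $\delta(e^{-uH}G)\le e^{u\Gamma}\delta G$ componentwise. By (a), the nonnegative matrix $\Gamma$ has entries at most $C$ and range at most $2R$. The entries of $e^{u\Gamma}$ therefore decay faster than exponentially with distance. It follows that $\delta_y(e^{-uH}R_x)\le C_uk^2$ for $y\in B_x$, and so

$$\|H_x^{1/2}e^{-uH}R_x\|\le C_uk^2,$$

with $C_u$ independent of $L$, $x$ and the disorder.

Next put

$$\epsilon_L(r)^2=[\mathcal E(e^{-rH}X-e^{-uH}X)]=\int(e^{-r\lambda}-e^{-u\lambda})^2d\nu_L .$$

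By the Cauchy–Schwarz inequality and (2), the replacement changes (8) by at most

$$C|k|\int_0^t\{|k|\epsilon_L(r)+C_uk^2\}\,dr.\tag{9}$$

We always have $\epsilon_L(r)\le C$. For $r\ge u$, its limit as $L\to\infty$ is at most $\epsilon_u$, where $\epsilon_u^2=\int_{\lambda>0}e^{-2u\lambda}d\nu$. On a shell, (9) is therefore at most $C(b\epsilon_u+uk^2+C_ub|k|)$ in this limit.

After the replacement, the sum and integral in (8) can be evaluated:

$$-[\langle f_k,(1-e^{-tH})e^{-uH}f_k\rangle]=-M(k,t)+O(uk^2).$$

Here we used $1-e^{-uH}\le uH$ and (2). Let $t\to\infty$ and then $u\to\infty$. Since $\epsilon_u\to0$, (7) follows. ∎

### *3. Relaxation of a density wave*

The next lemma shows that a nonzero part of the density relaxes on the time scale $k^{-2}$. It needs no spectral gap or mixing assumption.

**Lemma 2.** There are constants $c_1,C_1>0$, depending only on $d,R,q$, such that $M(k,t)\le C_1k^2t$ always, and

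$$M(k,t)\ge c_1\sigma_{dc}k^2t\qquad\text{if }k^2t\le c_1\sigma_{dc},\tag{10}$$

for each $t\ge4$ and all sufficiently large $L$.

*Proof.* The upper bound follows from $1-e^{-tH}\le tH$ and (2). For the lower bound we compare $H$ with a strictly local discrete evolution.

*Step 1: comparison.* Let $Q_x=(1-H_x)^{1/2}$. This is a polynomial in $H_x$ with constant term one, so it acts only in $B_x$. Group the points $x$ into layers by their residues modulo $2R+1$. Cubes in one layer are disjoint. Number the points layer by layer, and put

$$Q=\cdots Q_2Q_1,\qquad K=Q^\dagger Q,\qquad U=1-K .$$

Then $0\le U\le1$. With $\gamma=(4R+1)^d$, we claim that

$$U\le4H,\qquad\|f-Qf\|^2\le\mathcal E(f),\qquad\mathcal E(Qf)\le\gamma^2\langle f,Uf\rangle .\tag{11}$$

These are versions for contractions of the inequalities in [14].

To prove them, let $h_0=f$, $h_j=Q_jh_{j-1}$ and $w_j=\langle h_{j-1},H_jh_{j-1}\rangle$. Telescoping gives $\sum_jw_j=\langle f,Uf\rangle=:w$. Since $0\le1-Q_j\le H_j$,

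$$w+\|f-Qf\|^2=2\,\mathrm{Re}\sum_j\langle f,(1-Q_j)h_{j-1}\rangle\le2\sqrt{\mathcal E(f)\,w}.$$

This gives the first two claims.

For the third, start from $\|H_j^{1/2}h_j\|\le\sqrt{w_j}$ and apply the later factors $Q_l$ in turn. If $B_l$ is disjoint from $B_j$, then $Q_l$ commutes with $H_j$ and cannot increase this norm. Otherwise it adds at most $\|(1-Q_l)h_{l-1}\|\le\sqrt{w_l}$. Hence

$$\|H_j^{1/2}Qf\|\le\sum_{l:\,B_l\cap B_j\ne\emptyset}\sqrt{w_l}.$$

Each cube meets at most $\gamma$ cubes, including itself. Squaring and summing over $j$ completes the proof of (11).

*Step 2: a uniform field.* Fix an integer $n\ge1$, and let $T_n$ be the Chebyshev polynomial. Put $P_n(v)=1-T_n(1-v)$. If $v=2\sin^2\phi$, then $P_n(v)=2\sin^2n\phi$. Therefore

$$0\le P_n(v)\le\min(2,n^2v)\quad(0\le v\le1),\qquad P_n(v)\ge\frac4{\pi^2}n^2v\quad(0\le v\le n^{-2}).\tag{12}$$

Let $Z$ be the spectral projection of $X=X_e$ on $U\le n^{-2}$. By (11) and (2),

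$$\|Z-X\|^2\le n^2\langle X,UX\rangle\le Cn^2L^d .$$

The second claim of (11) then gives $\|QZ-X\|^2\le Cn^2L^d$.

For every function $Y$ and every $z>0$, completing the square gives

$$\mathcal E(Y)+z\|Y-X\|^2\ge\langle X,zH(z+H)^{-1}X\rangle .$$

The average $[\,\cdot\,]$ of the right side tends to $\int z(z+\lambda)^{-1}d\nu\ge\sigma_{dc}$. Take $Y=QZ$ and $z$ small. By (11), $\gamma^2[\langle Z,UZ\rangle]\ge\sigma_{dc}/2$ for large $L$. With (12) this yields

$$[\langle X,P_n(U)X\rangle]\ge c\,\sigma_{dc}n^2 .\tag{13}$$

*Step 3: a long wave.* For $j\le n$, the function $K^j\eta_{y'}$ is obtained from $\eta_{y'}$ by factors $Q_x$ within distance $Cn$ of $y'$, since all other factors act trivially. The remaining factors are self-adjoint, and they fix $\eta_y$ when $y$ is farther away. Thus $\langle\eta_y,K^j\eta_{y'}\rangle=\langle\eta_y,\eta_{y'}\rangle$ for such $y$. As $T_n(1)=1$,

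$$\langle\eta_y,P_n(U)\eta_{y'}\rangle=0\qquad\text{for }|y-y'|>Cn .$$

Also, $P_n(U)$ annihilates constants and $N$. It follows that

$$\Phi(\kappa)=\kappa^{-2}[\langle f_{\kappa e},P_n(U)f_{\kappa e}\rangle]$$

extends from real $\kappa$ to an even entire function of exponential type at most $Cn$. Its value $\Phi(0)$ is the left side of (13). By (12), (11) and (2), $0\le\Phi\le Cn^2$ on the real axis.

Bernstein's inequality [18] says that an entire function of type $\ell$, bounded by $A$ on the real axis, has derivative bounded there by $\ell A$. Applying it twice gives $|\Phi''|\le Cn^4$. Hence $\Phi(\kappa)\ge c\sigma_{dc}n^2$ whenever $\kappa^2n^2\le c\sigma_{dc}$.

Finally, take $n=\lfloor\sqrt t/2\rfloor$. The function $v/(1+v)$ is operator monotone, and $tH\ge4n^2H\ge n^2U$. Therefore

$$1-e^{-tH}\ge\frac{tH}{1+tH}\ge\frac{n^2U}{1+n^2U}\ge\frac13P_n(U).$$

So $M(k,t)\ge k^2\Phi(|k|)/3$. Since $n^2\ge t/16$, this proves (10). ∎

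### *4. Proof of the theorems*

Let $g(\lambda)=\sum_ja_je^{-\tau_j\lambda}$ be a finite real sum with $\tau_j>0$ and $g(0)=0$. Put $V_e=g(tH)X_e$. By (d),

$$[\|V_e\|^2]\to\int\frac{g(t\lambda)^2}{\lambda}\,d\nu\qquad(L\to\infty).$$

Fix the background, and let $E_\theta$ denote the average over the barriers. The variables $\xi_x=\sum_{\alpha\text{ at }x}(p_\alpha'/p_\alpha)(\theta_\alpha)$ are independent, with mean zero and variance at most $I$. Integration by parts gives $E_\theta(\xi_xV_e)=E_\theta\partial_xV_e$. The inequality of Bessel and the identity of Parseval now give the Cramér–Rao bound

$$E_\theta\|V_e\|^2\ge\frac1I\sum_x\|E_\theta\partial_xV_e\|^2=\frac1{IL^d}\sum_k\|E_\theta\partial_kV_e\|^2,$$

where $k$ runs over the grid of spacing $2\pi/L$ in the Brillouin zone.

Sum this over the $d$ coordinate directions. For each $k$ in a shell, keep only the component along $e=k/|k|$, and discard all other $k$. Since $f_k$ does not depend on the barriers, the Cauchy–Schwarz inequality shows that the background average of $\|E_\theta\partial_kV_e\|^2$ is at least

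$$L^d\,\big|[\langle f_k,\partial_kV_e\rangle]\big|^2/F(k,0).$$

Apply Lemma 1 at each time $\tau_jt$ and use $\sum_ja_j=0$. We obtain

$$\int\frac{g(t\lambda)^2}\lambda\,d\nu\ge\frac1{dI}\limsup_{L\to\infty}\frac1{L^d}\sum_{k\in\text{shell}}\frac{\big|\sum_ja_jF(k,\tau_jt)+o(1)\big|^2}{k^2F(k,0)}.\tag{14}$$

This inequality takes the place of the mode coupling approximation.

*Proof of Theorem 1.* Take $g(\lambda)=e^{-\delta\lambda}-e^{-\lambda}$ with $\delta=c_1\sigma_{dc}/2C_1\le1/2$. Choose the shell $c_1\sigma_{dc}/2\le k^2t\le c_1\sigma_{dc}$. On it, Lemma 2 gives

$$\sum_ja_jF(k,\tau_jt)=M(k,t)-M(k,\delta t)\ge\tfrac14(c_1\sigma_{dc})^2 .$$

The shell has volume $c(\sigma_{dc}/t)^{d/2}$, and $g(t\lambda)^2/\lambda\le t^2\lambda e^{-2\delta t\lambda}$. For large $t$, (14) and (c) therefore give

$$t^2J(2\delta t)\ge\frac{c\,\sigma_{dc}^{\,3+d/2}}{\chi I}\,t^{1-d/2}.$$

Rescaling time by $2\delta$ proves the first part of (3).

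For the second part, use $1/(1+v^2)\ge ve^{-v}/2$ with $v=\lambda/\omega$:

$$\sigma'(\omega)-\sigma_{dc}=\int_{\lambda>0}\frac{d\nu}{1+(\lambda/\omega)^2}\ge\frac{J(1/\omega)}{2\omega}.\qquad∎$$

*Proof of Theorem 2.* Insert (4) in (14), substitute $k=p/\sqrt t$, and then enlarge the shell. This gives

$$\liminf_{t\to\infty}t^{d/2}\int\frac{g(t\lambda)^2}{t\lambda}\,d\nu\ge\frac{\sigma_{dc}}{dI}\int\frac{d^dp}{(2\pi)^d}\frac{g(Dp^2)^2}{Dp^2}.\tag{15}$$

For (5), take $g(\lambda)=e^{-\lambda/2}(1-e^{-\delta\lambda})/\delta$. Then $g^2/\lambda$ increases to $\lambda e^{-\lambda}$ as $\delta\to0$. The integral on the right tends to $(d/2)(4\pi D)^{-d/2}$, which proves (5).

For (6), take $g(\lambda)=(e^{-\lambda}-e^{-2\lambda})P(e^{-\lambda})$, with $P$ a polynomial. The function

$$\beta(\lambda)=\frac{\sqrt{\lambda/(1+\lambda^2)}}{e^{-\lambda}-e^{-2\lambda}}$$

is positive and tends to infinity at both $0$ and $\infty$. Each truncation $\min(\beta,m)$ is thus a continuous function of $e^{-\lambda}\in[0,1]$. By the Weierstrass theorem, there are polynomials with $0\le P(e^{-\lambda})\le\beta(\lambda)$ that converge pointwise to $\beta$. For these, $g^2/\lambda$ approaches $1/(1+\lambda^2)$ from below on $\lambda>0$, and it vanishes at $\lambda=0$. Put $t=1/\omega$ in (15) and apply Fatou's lemma. ∎

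### *5. Sharpness and temperature dependence*

Consider nearest neighbour hopping with exclusion on $\mathbb Z^d$, with equal site energies and bounded i.i.d. bond barriers obeying (b). Here $H$ maps linear functions of the occupations to linear functions. So $\nu$ is a constant times the spectrum of one random walker.

For that walker and $d\ge2$, Gloria, Neukamm and Otto [7] proved $J(t)=O(t^{-1-d/2})$. It follows that $\nu((0,\lambda])=O(\lambda^{d/2})$. For $d=2,3$, the difference $\sigma'-\sigma_{dc}$ is then of exact order $\omega^{d/2}$, so the exponent in Theorem 1 cannot be improved.

The constants in Theorem 2 also match the single particle calculations. In $d=1$, the expansion of [5] gives (6) as an equality, with $1/I$ replaced by the relative variance of the inverse rates. The ratio of these two quantities tends to one for narrow, nearly Gaussian barrier distributions. Likewise, (5) has the amplitude of Eq. (3.10a) of [6], when $1/I$ is read as the relative variance of the local diffusivity.

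*Temperature dependence.* For activated barriers with a fixed distribution, $I\propto T^2$. In ordinary units, $D\propto T\sigma_{dc}/\chi$. In three dimensions, (6) then reads

$$\frac{\sigma'(\omega)}{\sigma_{dc}}-1\gtrsim\kappa_3\Big(\frac\omega{\omega_*}\Big)^{3/2},\qquad\omega_*=DI^{2/3}\propto\frac{\sigma_{dc}T^{7/3}}{\chi},$$

as $\omega\to0$. The exponent $7/3$ is close to the value $2.3$ quoted in [2]. Our bound concerns only the limit $\omega\to0$, and we do not claim that the two exponents describe the same quantity.

## B. Imaginary Part

### *1. Low frequency dielectric constant*

The hopping contribution to the dielectric constant is proportional to $\Delta\varepsilon(\omega)=\sigma''(\omega)/\omega$.

**Corollary.** Under (a)–(d), there is an $A>0$ such that, for small $\omega$:

- in $d=1$, $\Delta\varepsilon(\omega)\ge A\omega^{-1/2}$;
- in $d=2$, $\Delta\varepsilon(\omega)\ge A\ln(1/\omega)$;
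- in $d=3$, either $\Delta\varepsilon(0)=\infty$ or $\Delta\varepsilon(0)-\Delta\varepsilon(\omega)\ge A\omega^{1/2}$.

*Proof.* We have

$$\int_0^{1/\omega}t\lambda e^{-\lambda t}dt\le\min\Big(\frac1\lambda,\frac\lambda{2\omega^2}\Big)\le\frac32\,\frac{\lambda}{\omega^2+\lambda^2}.$$

By (1), $\Delta\varepsilon(\omega)\ge\frac23\int_0^{1/\omega}tJ(t)\,dt$. Theorem 1 now gives the first two cases.

For the third, $v^2(1+v^2)e^{-v}\le6$ implies

$$\Delta\varepsilon(0)-\Delta\varepsilon(\omega)=\int_{\lambda>0}\frac{\omega^2\,d\nu}{\lambda(\omega^2+\lambda^2)}\ge\frac{J(1/\omega)}{6\omega^2},$$

and Theorem 1 applies again. ∎

### *2. Comparison with the carbon films*

Representation (1) needs only Markov hopping with detailed balance. In a finite sample it holds for interactions of any range, and its monotonicity consequences are classical [19]. It shows that $\sigma''\ge0$ and that $\sigma''/\omega$ never increases. Interactions in such a model can therefore produce neither a net inductive impedance nor the law $\sigma''\propto\omega^{1.8}$ reported in [2].

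Theorem 1 further excludes $\omega^2$ as the limiting law. It does not exclude a nearly quadratic stretch at higher frequencies, and there is a simple possible origin for one. Ref. [2] gives the imaginary conductivity of an RC element as proportional to $\omega+1/\omega$. This is the form of $1/|Z''|$, whereas $\mathrm{Im}(1/Z)$ is linear in $\omega$. For a resistance $R_0$ in parallel with a capacitance $C_0$,

$$\frac1{Z'}=\frac1{R_0}+\omega^2R_0C_0^2,\qquad\frac1{|Z''|}=\frac1{\omega R_0^2C_0}+\omega C_0 .$$

If the real part was also inverted separately, an $\omega^2$ term that grows on cooling would appear without any hopping dispersion. This is only a suggestion, since the raw impedances are needed to test it.

# 4. CONCLUSIONS:

In a hopping conductor with smoothly distributed random barriers, positive dc conductivity and finite compressibility, the real conductivity leaves its plateau at least as fast as $\omega^{3/2}$ in bulk and as $\omega$ in a film. This holds for finite range interactions of any strength and for many-electron hops. No interaction correction of this kind can restore the quadratic low frequency law used in [2]. The long time tail predicted for independent particles is thereby established, as a lower bound, for interacting electrons.

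The result has definite limits. The explicit amplitudes of Theorem 2 assume the diffusion law (4), while Theorem 1 does not. A matching upper bound for general interactions remains open, as does the case of site energy disorder alone. The high frequency exponent $1.05$ of [2] is not addressed. Finally, a Coulomb interaction cut off at any finite distance is covered, but the unscreened interaction is not. The latter speeds up the decay of long density waves and may change the exponent.

Table I: Lower bounds as $\omega\to0$, up to constant factors, and the coefficient in (6).

| $d$ | $\sigma'-\sigma_{dc}$ | Dielectric response | $\kappa_d$ |
|---|---|---|---|
| 1 | $\omega^{1/2}$ | $\Delta\varepsilon\gtrsim\omega^{-1/2}$ | $1/(2\sqrt2)$ |
| 2 | $\omega$ | $\Delta\varepsilon\gtrsim\ln(1/\omega)$ | $1/16$ |
| 3 | $\omega^{3/2}$ | $\Delta\varepsilon(0)-\Delta\varepsilon\gtrsim\omega^{1/2}$ | $1/(12\sqrt2\,\pi)$ |
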